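\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kC}{{[\C,-]}}
\newcommand{\lC}{{}^*\C}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\can}{{\sf can}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}

\newcounter{blist}
\newenvironment{blist}{\begin{list}{{\rm(\alph{blist})}}{
\usecounter{blist}\leftmargin2.5em\labelwidth2em\labelsep0.5em
\topsep0.6ex\itemsep0.3ex}}{\end{list}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{}

\title{Annihilator conditions for comodules and contramodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a coring over a ring $A$. B\"ohm, Brzezi\'nski and Wisbauer proved
that the categories of $\C$-comodules and $\C$-contramodules are equivalent if
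$\C$ is coseparable. We give a necessary and sufficient condition. The canonical
functor is an equivalence of abelian categories if and only if, for every
$A$-module $M$, the subcontramodules of $\Hom_A(\C,M)$ correspond bijectively,
by taking annihilators, to the quotient comodules of $M\ot_A\C$. No flatness or
projectivity is assumed. The criterion extends to pairs of corings and covers
descent along arbitrary ring morphisms. For finite dimensional corings it
becomes a finite computation with bilinear forms.

The word `abelian' can be omitted if $\C$ is left flat or right projective, but
not in general. Over every commutative ring with a non-zero nilpotent element
there is a coalgebra whose comodules and contramodules form equivalent
non-abelian categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to determine when the comodules and the contramodules
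of a coring form the same abelian category.

An $A$-coring $\C$ gives a comonad $-\ot_A\C$ and a monad $\kC=\Hom_A(\C,-)$ on
the category $\M_A$ of right $A$-modules. The corresponding categories $\M^\C$
of comodules and $\M_\kC$ of contramodules go back to Eilenberg and Moore
\cite{EM}. They are connected by an adjoint pair of functors, which Positselski
\cite{Pos} showed to be an equivalence between relatively injective comodules
and relatively projective contramodules. More generally, a $(\C,\D)$-bicomodule
$N$ connects $\M_\kC$ with the comodules of a second coring $\D$.

B\"ohm, Brzezi\'nski and Wisbauer obtained an equivalence of the whole
categories in two situations. In the first, $N=\C=\D$ is coseparable
\cite[5.8]{BBW}. In the second, $\D$ is left flat and $N$ is a Galois bicomodule
and a projective generator, which forces $\C$ to be right projective
\cite[6.9]{BBW}. For $N=\C=\D$ a coalgebra over a field, the second condition
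says that $\C$ is left and right quasi-co-Frobenius \cite{GN}. Neither result
contains the other. The versions of the quasi-co-Frobenius property for corings
studied by Iovanov and Vercruysse \cite{IV} are likewise tied to local
projectivity. For arbitrary corings, the only characterisation we know of is
Beck's theorem \cite[6.8]{BBW}, which requires control of all contractible
coequalisers.

Our model is Nakayama's description of quasi-Frobenius rings by annihilators
\cite{Nak}. Annihilator conditions relating the subcomodules of a comodule over
a flat coring to ideals of its endomorphism ring appear in \cite{Abu}. We make
two changes. Ideals are replaced by subcontramodules, and subcomodules are
replaced by the kernels of surjective comodule maps, which need not be comodules
themselves. The resulting two conditions characterise the equivalences of
abelian categories for arbitrary corings (\ref{main}, \ref{one}). If $\D$ is
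left flat, or $\C$ is right projective, they characterise all equivalences, and
one of them can be tested on a single object (\ref{flat}, \ref{proj}). A special
case is a criterion for non-commutative descent (\ref{descent}).

We then give an explicit condition which contains coseparability, in terms of
balanced bilinear forms (\ref{forms}). Such forms, and the trace ideals of the
associated Morita contexts, are familiar from the theory of co-Frobenius
coalgebras and corings (see \cite{GN}, \cite{IV}, and also \cite{BV}). What is
new here is to ask that the trace ideals generate the dual rings \emph{as
contramodules}. For finite dimensional corings this condition is also necessary
(\ref{finite}). It holds for a five-dimensional coring which is neither
coseparable nor flat on either side (\ref{five}).

One would like to drop the word `abelian', so that the annihilator conditions
describe every equivalence. The last section shows that this is false, already
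for a coalgebra over $\mathbb Z/4\mathbb Z$ (\ref{nonab}). We do not classify
the non-abelian equivalences.

\section{Comodules and contramodules}

Rings are associative with unit, and modules, comodules and contramodules are
right ones unless stated otherwise. Throughout, $\C$ is an $A$-coring, $\D$ is a
$B$-coring and $N$ is a $(\C,\D)$-bicomodule. We write $\Delta(c)=c_1\ot c_2$
for coproducts, $\varrho(x)=x_0\ot x_1$ for right coactions and
$n_{-1}\ot n_0$ for the left coaction of $N$. Counits are denoted by $\eps$.
For the basic facts used below see \cite{BW} and \cite[Sections 4 and 5]{BBW}.

\begin{thm}\label{weak}{\bf Weak subcomodules.} \em
Cokernels in $\M^\D$ are formed in $\M_B$, so the epimorphisms are the
surjective morphisms. A $B$-submodule $K$ of a comodule $X$ is called a
\emph{weak subcomodule} if $\varrho(K)$ lies in the image of
$K\ot_B\D\to X\ot_B\D$. This says exactly that the coaction descends to $X/K$.
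Hence the weak subcomodules are the kernels in $\M_B$ of the surjective comodule
maps. They are closed under sums and under images along comodule maps.

If $\D$ is flat as a left $B$-module, then $\M^\D$ is abelian with kernels
formed in $\M_B$, and weak subcomodules are subcomodules.
\end{thm}

\begin{thm}\label{sub}{\bf Subcontramodules.} \em
The module $[\C,M]=\Hom_A(\C,M)$ has the action $(fa)(c)=f(ac)$. A contramodule
is a module $P$ with an $A$-linear map $\alpha:[\C,P]\to P$ such that
$$\alpha\bigl(c\mapsto p\,\eps(c)\bigr)=p,\qquad
\alpha\bigl(c\mapsto\alpha(H(c))\bigr)=\alpha\bigl(c\mapsto H(c_1)(c_2)\bigr),$$
for $p\in P$ and $H\in[\C,[\C,P]]$. The free contramodule $[\C,M]$ has the
structure map $\alpha(h)(c)=h(c_1)(c_2)$. For every $P$, the map $\alpha$ is a
contramodule morphism with the $A$-linear section $\iota(p)=p\,\eps(-)$.

Kernels in $\M_\kC$ are formed in $\M_A$, so the monomorphisms are the injective
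morphisms. A \emph{subcontramodule} is a submodule $W\subseteq P$ with
$\alpha([\C,W])\subseteq W$. Preimages of subcontramodules and images of
injective morphisms are subcontramodules. If $\C$ is projective as a right
$A$-module, then cokernels are also formed in $\M_A$, and $\M_\kC$ is abelian.

Put $\C^*=[\C,A]$, and $pu=\alpha(c\mapsto p\,u(c))$ for $p\in P$, $u\in\C^*$.
Then $u\mapsto pu$ is the contramodule morphism $\C^*\to P$ with
$\eps\mapsto p$. So, for a subcontramodule $W\subseteq P$,
$$(W:p)=\{u\in\C^*\mid pu\in W\}$$
is a subcontramodule of $\C^*$. It equals $\C^*$ if and only if $p\in W$.
\end{thm}

\begin{thm}\label{adj}{\bf The adjoint pair.} \em
By \cite[5.1--5.5]{BBW} (see also \cite{Pos}), there is an adjoint pair
$$\Phi=-\ot_\kC N:\M_\kC\to\M^\D,\qquad \Psi=\Hom^\D(N,-):\M^\D\to\M_\kC,$$
and every right adjoint functor $\M^\D\to\M_\kC$ arises in this way from some
$N$. The structure map of $\Psi X$ is $\alpha(h)(n)=h(n_{-1})(n_0)$. The comodule
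$\Phi P$ is the quotient of $P\ot_AN$ by the span of the elements
$$h(n_{-1})\ot n_0-\alpha(h)\ot n,\qquad h\in[\C,P],\ n\in N.$$
Let $q:P\ot_AN\to\Phi P$ be the projection. The unit $\eta$ and the counit $\nu$
are given by $\eta_P(p)(n)=q(p\ot n)$ and $\nu_X(q(g\ot n))=g(n)$.

There is a natural isomorphism $\Phi[\C,M]\cong M\ot_AN$, under which
$\eta_{[\C,M]}$ becomes
$$\can_M:[\C,M]\to\Hom^\D(N,M\ot_AN),\quad f\mapsto\hat f,\qquad
\hat f(n)=f(n_{-1})\ot n_0 .$$
As in \cite[6.1, 6.4]{BBW}, $N$ is \emph{$\kC$-Galois} if all $\can_M$ are
bijective, and \emph{$\D$-Galois} if $\nu$ is bijective on all cofree comodules
$L\ot_B\D$. Note that $gu=g\circ\hat u$ for $g\in\Psi X$ and $u\in\C^*$.

For a subset $W\subseteq[\C,M]$, put
$$WN=\sum_{w\in W}\hat w(N),$$
a weak subcomodule of $M\ot_AN$. The elements spanning $\ker q$ are the values
of $\hat w$ for $w=h-\iota\alpha(h)$, and these $w$ run through $\ker\alpha$.
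Hence
\begin{equation}\label{eq:q}
\ker q=(\ker\alpha)N,\qquad q\circ\hat h=\eta_P(\alpha(h))
\quad\mbox{for }h\in[\C,P].
\end{equation}
\end{thm}

\begin{thm}\label{ann}{\bf Annihilator conditions.} \em
For a weak subcomodule $K\subseteq X$, put
$$(K:N)=\{g\in\Psi X\mid g(N)\subseteq K\}.$$
This is the kernel of $\Psi X\to\Psi(X/K)$, so it is a subcontramodule. We say
that $K$ is \emph{$N$-generated} if it is the sum of the $g(N)$ with
$g\in(K:N)$. Consider the following conditions.
\begin{itemize}
\item[(A)] For every $M\in\M_A$ and every subcontramodule $W\subseteq[\C,M]$,
each $f\in[\C,M]$ with $\hat f(N)\subseteq WN$ belongs to $W$.
\item[(B)] For every $L\in\M_B$, each weak subcomodule of $L\ot_B\D$ is
$N$-generated.
\end{itemize}
\end{thm}

\begin{thm}\label{all}{\bf Lemma.}
If {\rm(B)} holds, then every weak subcomodule $K$ of any $\D$-comodule $X$ is
$N$-generated.
\end{thm}

\begin{proof}
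The coaction $\varrho:X\to X\ot_B\D$ is colinear and is a split monomorphism in
$\M_B$. So $\varrho(K)$ is a weak subcomodule, and it is $N$-generated. Each
$g\in(\varrho(K):N)$ is of the form $\varrho\circ g'$ with $g'(N)\subseteq K$.
The map $g'$ is colinear because $\varrho\ot_B\D$ is injective.
\end{proof}

\section{Equivalences of abelian categories}

The following is our main theorem. The pullback argument in its proof is
modelled on proofs of the Gabriel--Popescu theorem.

\begin{thm}\label{main}{\bf Equivalences and annihilators.}
For any corings $\C$, $\D$ and any $(\C,\D)$-bicomodule $N$, the following are
equivalent:
\begin{blist}
\item $\Hom^\D(N,-):\M^\D\to\M_\kC$ is an equivalence and these categories are
abelian;
\item $N$ is $\kC$-Galois and satisfies {\rm(A)} and {\rm(B)}.
\end{blist}
Thus $\M^\D$ and $\M_\kC$ are equivalent and abelian if and only if some
bicomodule satisfies {\rm(b)}.
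\end{thm}

\begin{proof}
(a)$\Ra$(b). The unit is invertible, so $N$ is $\kC$-Galois. A subcontramodule
$W\subseteq[\C,M]$ is the kernel of some morphism $\phi:[\C,M]\to P$. By
naturality,
$$\eta_P(\phi(f))=\Phi(\phi)\circ\hat f\qquad\mbox{for }f\in[\C,M].$$
Hence $\Phi(\phi)$ vanishes on $WN$. If $\hat f(N)\subseteq WN$, then
$\eta_P(\phi(f))=0$, and so $f\in W$. This proves (A).

For a weak subcomodule $K\subseteq X$, the epimorphism $X\to X/K$ is the
cokernel of some morphism $Y\to X$. Then $K$ is the image of $Y$. Since $\nu_Y$
is surjective, $Y$ is $N$-generated, and therefore so is $K$. This proves (B).
\smallskip

(b)$\Ra$(a). \emph{The unit is injective.} Let $W$ be a subcontramodule of a
contramodule $P$, and put $W'=\alpha^{-1}(W)\subseteq[\C,P]$. By \eqref{eq:q},
$W'N$ contains $\ker q$, and $K_W=q(W'N)$ is the sum of the images of the maps
$\eta_P(w)$, $w\in W$. Suppose that $\eta_P(p)(N)\subseteq K_W$. Then
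$\widehat{\iota(p)}(N)\subseteq W'N$, so $\iota(p)\in W'$ by (A), and $p\in W$.
Thus
\begin{equation}\label{eq:ker}
W=\ker\bigl(P\to\Psi(\Phi P/K_W)\bigr).
\end{equation}
Taking $W=0$ shows that $\eta_P$ is injective.

\emph{The unit is surjective.} We now know that $\eta_P(P)$ is a
subcontramodule of $\Psi\Phi P$. Take $g\in\Psi\Phi P$, put $I=(\eta_P(P):g)$,
and consider
$$K=\{(y,n)\in(P\ot_AN)\oplus N\mid q(y)=g(n)\}.$$
Since $q$ is surjective, $K$ is the kernel of a surjective comodule map, and $K$
projects onto $N$. By \ref{all}, $K$ is $N$-generated. By the Galois property,
each element of $(K:N)$ has the form $(\hat h,\hat u)$ with $h\in[\C,P]$ and
$u\in\C^*$. For such a pair, \eqref{eq:q} gives
$$gu=g\circ\hat u=q\circ\hat h=\eta_P(\alpha(h)),$$
so $u\in I$. Projecting to $N$ we obtain $IN=N$. Now (A), for $M=A$, gives
$I=\C^*$. Hence $g\in\eta_P(P)$.

\emph{The counit is bijective.} By \ref{all} with $K=X$, the map $\nu_X$ is
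surjective, so its kernel $K$ is a weak subcomodule of $\Phi\Psi X$. Since
$\eta$ is invertible, so is $\Psi(\nu_X)$. Therefore $(K:N)=0$, and $K=0$ by
\ref{all}.

\emph{The categories are abelian.} They are additive and equivalent, one has
kernels and the other has cokernels. By \eqref{eq:ker}, every monomorphism is a
kernel. An epimorphism $Y\to X$ in $\M^\D$ is surjective, and its kernel $K$ in
$\M_B$ is $N$-generated. So it is the cokernel of the evaluation map
$N^{(\Lambda)}\to Y$, where $\Lambda=(K:N)$.
\smallskip

The last assertion follows from \ref{adj}.
\end{proof}

For $N=\C=\D$, the maps $\can_M$ are always bijective, by the adjunction between
the forgetful and the cofree functor. We identify $[\C,M]$ with
$\Psi(M\ot_A\C)$. Then (A) reads $(W\C:\C)=W$ and (B) reads $(K:\C)\C=K$. This
gives the following result.

\begin{thm}\label{one}{\bf Comodules and contramodules of one coring.}
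For any $A$-coring $\C$, the following are equivalent:
\begin{blist}
\item $\Hom^\C(\C,-):\M^\C\to\M_\kC$ is an equivalence and these categories are
abelian;
\item for every $M\in\M_A$, the maps $W\mapsto W\C$ and $K\mapsto(K:\C)$ are
mutually inverse bijections between the subcontramodules of $[\C,M]$ and the
weak subcomodules of $M\ot_A\C$.
\end{blist}
\end{thm}

If $\D$ is left flat or $\C$ is right projective, then one of the categories is
abelian from the start, and \ref{main} characterises all equivalences. In each
case the criterion simplifies. The next two results each remove one of the two
module conditions from \cite[6.9]{BBW}.

\begin{thm}\label{flat}{\bf Flat corings.}
Let $\D$ be flat as a left $B$-module, and let $\C$ be arbitrary. The following
are equivalent:
\begin{blist}
\item $\Hom^\D(N,-):\M^\D\to\M_\kC$ is an equivalence;
\item $N$ is $\kC$-Galois and a generator in $\M^\D$, and $IN\neq N$ for every
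proper subcontramodule $I$ of $\C^*$.
\end{blist}
\end{thm}

\begin{proof}
(a)$\Ra$(b) follows from \ref{main} and \ref{all}.

(b)$\Ra$(a). Weak subcomodules are subcomodules, so (B) holds. To prove (A), let
$\hat f(N)\subseteq WN$. The comodule map
$$\theta:W\ot_AN\to M\ot_AN,\qquad w\ot n\mapsto\hat w(n),$$
has image $WN$, and $\theta\circ\hat h=\widehat{\alpha(h)}$ for $h\in[\C,W]$. By
flatness,
$$K=\{(y,n)\in(W\ot_AN)\oplus N\mid\theta(y)=\hat f(n)\}$$
is a subcomodule, and it projects onto $N$. It is the sum of the images of
pairs $(\hat h,\hat u)$, with $h\in[\C,W]$ and $u\in\C^*$, for which
$\widehat{\alpha(h)}=\hat f\circ\hat u=\widehat{fu}$. As $\can_M$ is injective,
$fu=\alpha(h)\in W$ for these pairs. Hence $(W:f)N=N$. So $(W:f)=\C^*$, and
$f\in W$.
\end{proof}

\begin{thm}\label{proj}{\bf Projective corings.}
Let $\C$ be projective as a right $A$-module, let $\D$ be arbitrary, and let $Q$
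be a cogenerator in $\M_B$. The following are equivalent:
\begin{blist}
\item $\Hom^\D(N,-):\M^\D\to\M_\kC$ is an equivalence;
\item $N$ is $\kC$-Galois and $\D$-Galois, $\Phi$ is faithful, and $(K:N)\neq0$
for every non-zero weak subcomodule $K$ of $Q\ot_B\D$.
\end{blist}
\end{thm}

\begin{proof}
(a)$\Ra$(b) follows from \ref{main}.

(b)$\Ra$(a). As $\Phi$ is faithful, $\eta$ is injective. Every subcontramodule
$W\subseteq[\C,M]$ is the kernel of $[\C,M]\to[\C,M]/W$. So (A) follows as in
the first paragraph of the proof of \ref{main}.

To prove (B), let $K$ be a weak subcomodule of $Y=L\ot_B\D$, and let $K_1$ be the
sum of the images of the elements of $(K:N)$. Suppose that $K_1\ne K$. Choose a
$B$-linear map $Y/K_1\to Q$ which does not vanish on $K/K_1$. It induces a
comodule map $g:Y\to Z=Q\ot_B\D$ with $g(K_1)=0$ and $g(K)\neq0$. By hypothesis
there is a non-zero $\phi\in(g(K):N)$.

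The comodule map $j:Y\to Y/K\to Y'=(Y/K)\ot_B\D$ has kernel $K$ in $\M_B$. Let
$P$ be the cokernel of $\Psi(j,g):\Psi Y\to\Psi(Y'\oplus Z)$. Since $\Phi$
preserves cokernels and $N$ is $\D$-Galois,
$$\Phi P\cong(Y'\oplus Z)/(j,g)(Y),$$
and $\eta_P$ is induced by composition with the projection onto this quotient.
The image of $(0,\phi)$ lies in $(j,g)(K)$, so its class in $P$ is killed by
$\eta_P$, and hence is zero. Thus $(0,\phi)=(j\circ\chi,g\circ\chi)$ for some
$\chi\in\Psi Y$. From $j\circ\chi=0$ we get $\chi(N)\subseteq K_1$. Therefore
$\phi=g\circ\chi=0$, a contradiction.
\end{proof}

For a morphism of commutative rings, descent of modules is effective exactly
when the morphism is pure (Joyal--Tierney). We refer to \cite{Cae} and \cite{JT}
for this theorem and for sufficient conditions in the non-commutative case.
Taking $\C$ trivial in \ref{proj} gives an exact condition.

\begin{thm}\label{descent}{\bf Descent.}
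Let $A\to B$ be any ring morphism, $\D=B\ot_AB$ its Sweedler coring, and $Q$ a
cogenerator in $\M_B$. The following are equivalent:
\begin{blist}
\item $-\ot_AB:\M_A\to\M^\D$ is an equivalence;
\item $A\to B$ is a pure monomorphism of left $A$-modules, and every non-zero
weak subcomodule of $Q\ot_B\D=Q\ot_AB$ contains a non-zero element of the form
$y\ot1$.
\end{blist}
\end{thm}

\begin{proof}
Apply \ref{proj} with $\C=A$ and $N=B$, which is always $\D$-Galois. Comodule
maps $B\to X$ correspond to elements $x$ with $\varrho(x)=x\ot1$ in $X\ot_AB$.
In $Q\ot_AB$ these are the elements $y\ot1$.

Purity means that all $\can_M:m\mapsto m\ot1$ are injective, and it implies that
$\Phi$ is faithful. It also implies that $\can_M$ is surjective. Indeed, let
$x\in M\ot_AB$ satisfy $\varrho(x)=x\ot1$, and let $\bar x$ be its class in
$M'=(M\ot_AB)/(M\ot1)$. Since $\varrho(m\ot b)=m\ot1\ot b$, we have
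$\bar x\ot1=0$ in $M'\ot_AB$. Hence $\bar x=0$.
\end{proof}

The second condition in (b) is not redundant. For a field $k$, any embedding of
$A=k[x]/(x^2)$ in $B=M_3(k)$ is pure, since $A$ is self-injective. Here $\D$ is
flat, so (a) would make $B$ flat, hence free, over $A$. But $\dim_kB$ is odd.

\section{Balanced forms}

In this section $N=\C=\D$.

\begin{thm}\label{def.forms}{\bf Trace ideals.} \em
A \emph{balanced form} on $\C$ is a biadditive map $\beta:\C\times\C\to A$ such
that, for $a,a'\in A$ and $c,d\in\C$,
$$\beta(ac,da')=a\beta(c,d)a',\qquad c_1\beta(c_2,d)=\beta(c,d_1)d_2 .$$
We do not require $\beta(ca,d)=\beta(c,ad)$.

Let $\lC$ be the set of left $A$-linear maps $\C\to A$. It is a free left
contramodule, with $(av)(c)=v(ca)$ and $\alpha(h)(c)=h(c_2)(c_1)$ for left
$A$-linear $h:\C\to\lC$. It acts on right comodules by $x\cdot v=x_0v(x_1)$, and
comodule maps preserve this action.

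Let $J\subseteq\C^*$ be the additive span of all $\beta(c,-)$, and
$J'\subseteq\lC$ that of all $\beta(-,d)$, where $\beta$ runs through the
balanced forms. The balancing identity gives $J\C=\C\cdot J'$.

We say that $\C$ \emph{has enough balanced forms} if no proper subcontramodule
of $\C^*$ contains $J$, and no proper left subcontramodule of $\lC$ contains
$J'$.
\end{thm}

\begin{thm}\label{forms}{\bf Corings with enough balanced forms.}
If $\C$ has enough balanced forms, then $\Hom^\C(\C,-):\M^\C\to\M_\kC$ is an
equivalence of abelian categories. The same holds for left comodules and left
contramodules.
\end{thm}

\begin{proof}
The hypothesis is left-right symmetric, so it suffices to check (A) and (B).

(A) Suppose that $\hat f(\C)\subseteq W\C$. Fix a balanced form $\beta$ and
$c\in\C$, and write $\hat f(c)=\sum_i\hat w_i(c^i)$ with $w_i\in W$ and
$c^i\in\C$. The additive map
$$M\ot_A\C\to[\C,M],\qquad m\ot c'\mapsto m\,\beta(c',-),$$
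sends $\hat f(c)$ to the map
$$d\mapsto f(c_1\beta(c_2,d))=f(\beta(c,d_1)d_2),$$
that is, to the product $f\,\beta(c,-)$ of \ref{sub}. The same applies to each
$w_i$. Hence $f\,\beta(c,-)=\sum_iw_i\,\beta(c^i,-)\in W$. So $(W:f)$ contains
$J$. It is therefore all of $\C^*$, and $f\in W$.

(B) Let $K$ be a weak subcomodule of $X$, and let $K_1$ be the sum of the images
of the elements of $(K:\C)$. For $x\in K$, the map $d\mapsto x_0\beta(x_1,d)$
takes values in $K$, and it is colinear by the balancing identity. Hence
$K\cdot J'\subseteq K_1$. Thus the weak subcomodule $\bar K=K/K_1$ of $X/K_1$
has an annihilator
$$I=\{v\in\lC\mid\bar K\cdot v=0\}$$
which contains $J'$. It is a left $A$-submodule, since
$x\cdot(av)=(xa)\cdot v$. Let $h:\C\to I$ be left $A$-linear and $x\in\bar K$.
Write $\varrho(x)=\sum_iy_i\ot c^i$ with $y_i\in\bar K$. By coassociativity,
$$x\cdot\alpha(h)=x_0\,h(x_2)(x_1)=\sum_iy_i\cdot h(c^i)=0.$$
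So $I$ is a left subcontramodule. Therefore $\eps\in I$, and $\bar K=0$.
\end{proof}

\begin{thm}\label{cosep}{\bf Coseparable and Frobenius corings.} \em
A coring is coseparable if it has a cointegral, that is, a balanced form
$\delta$ which factors through $\C\ot_A\C$ and satisfies
$\delta(c_1,c_2)=\eps(c)$ \cite[26.1]{BW}. Then $h(c)=\delta(c,-)$ is a right
$A$-linear map with values in $J$, and $\alpha(h)=\eps$. So every
subcontramodule containing $J$ contains $\eps$, and equals $\C^*$. The map
$d\mapsto\delta(-,d)$ does the same for $J'$. Thus \ref{forms} contains
\cite[5.8]{BBW}.

A Frobenius coring has a balanced form $\sigma$ and an element $e$ with
$\sigma(e,-)=\eps=\sigma(-,e)$ \cite[Section 27]{BW}. So \ref{forms} applies to
it as well.
\end{thm}

For the converse we use a result of Gabber \cite[2.14]{Del}. Let $\F$ be a
$k$-linear abelian category with finite dimensional Hom-spaces and objects of
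finite length. If every object is a subquotient of a finite power of one fixed
object, then $\F$ has a projective generator. Hence $\F$ is equivalent to the
category of finite dimensional modules over a finite dimensional algebra.

\begin{thm}\label{finite}{\bf Finite dimensional corings.}
Let $A$ be a finite dimensional algebra over a field $k$, and $\C$ a finite
dimensional $A$-coring on which $k$ acts centrally. The following are
equivalent:
\begin{blist}
\item $\Hom^\C(\C,-):\M^\C\to\M_\kC$ is an equivalence of abelian categories;
\item the same holds for left comodules and left contramodules;
\item $\C$ has enough balanced forms.
\end{blist}
\end{thm}

\begin{proof}
By \ref{forms} and symmetry it is enough to prove (a)$\Ra$(c). Write $(-)^\vee$
for the $k$-dual. Let $\F$ be the category of finite dimensional comodules, and
$U$ the forgetful functor from $\F$ to vector spaces.

By \ref{main} and \ref{all}, every comodule is $\C$-generated. So a comodule $X$
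is finite dimensional if and only if $\Psi X$ is, and then $X$ is a quotient of
some $\C^n$. A proper subobject of $X\in\F$ gives a proper subspace of $\Psi X$.
It follows that $\F$ is closed under subobjects and quotients, and that its
objects have finite length. By Gabber's result, $\F$ is a category of finite
dimensional modules, with a projective generator $P$. Put $E=\Hom^\C(P,-)$.

The functor $U^\vee$ is represented by $G=A^\vee\ot_A\C$, which is a cogenerator
in $\F$ because $U$ is faithful. The functor $E^\vee$ is represented by an
injective object of $\F$, and this is a direct summand of some $G^m$. Hence $E$
is a retract of $U^m$. So there are natural transformations $s_j:E\to U$ and
$r_j:U\to E$ with $\sum_jr_j\circ s_j={\rm id}$.

Next, every natural transformation $\tau:U\to\Hom^\C(\C,-)$ on $\F$ gives a
balanced form $\beta(c,d)=\eps(\tau_\C(c)(d))$. Indeed, $\tau_\C(c)$ is
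colinear, so
$$\tau_\C(c)(d)=\beta(c,d_1)d_2 .$$
Naturality for the maps $c\mapsto ac$ gives left $A$-linearity. Naturality for
$\Delta$ and for the maps $c'\ot-:\C\to\C\ot_A\C$ gives
$\Delta(\tau_\C(c)(d))=c_1\ot\tau_\C(c_2)(d)$. Applying $\eps$ to the second
factor yields $\tau_\C(c)(d)=c_1\beta(c_2,d)$. In particular the image of
$\tau_\C(c)$ lies in $J\C$.

Let $\pi:\C\to P$ and $g:P\to\C$ be comodule maps, and put
$\tau^j=\Hom^\C(\pi,-)\circ r_j$. Then $g\circ\pi=\sum_j\tau^j_\C(s_j(g))$, so
$g(\pi(\C))\subseteq J\C$. Each of $P$ and $\C$ is a quotient of a finite power
of the other, so these images span $\C$. Thus
$$J\C=\C=\C\cdot J'.$$
By (A), no proper subcontramodule of $\C^*$ contains $J$.

Finally, let $I\subseteq\lC$ be a left subcontramodule containing $J'$. For a
finite dimensional left $A$-module $L$, the pairing
$\langle\xi\ot c,h\rangle=\xi(h(c))$ identifies $L^\vee\ot_A\C$ with the
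$k$-dual of the space of left $A$-linear maps $\C\to L$. Thus $G=(\lC)^\vee$,
and the coaction of $G$ is dual to the structure map of $\lC$. Hence
$G\to I^\vee$ is a surjective comodule map, and its kernel $K=I^\perp$ is a weak
subcomodule. For $x\in K$ and $v\in\lC$, the balancing identity gives
$$\langle x\cdot\beta(-,d),v\rangle=\langle x,\beta(-,d\cdot v)\rangle=0 .$$
So $K\cdot J'=0$. For $g\in(K:\C)$ we get
$g(\C)=g(\C\cdot J')\subseteq K\cdot J'=0$. By (B), $K=0$, that is, $I=\lC$.
\end{proof}

Condition (c) can be decided by linear algebra. The balanced forms are the
solutions of a finite linear system. The subcontramodule generated by $J$ is
obtained from $JA$ by applying $I\mapsto\alpha([\C,I])$ at most $\dim_k\C^*$
times, and likewise for $J'$.

\begin{thm}\label{five}{\bf Example.}
Let $A$ be the algebra of upper triangular $2\times2$ matrices over a field $k$,
let $x=e_{12}$, and let $S=k\oplus kx$. The five-dimensional Sweedler coring
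$\C=A\ot_SA$ has enough balanced forms. It is not coseparable, and it is not
flat on either side.
\end{thm}

\begin{proof}
The anti-automorphism of $A$ which interchanges $e_{11}$ and $e_{22}$ and fixes
$x$ interchanges left and right, so it is enough to treat one side.

As right $S$-modules, $A=e_{11}S\oplus ke_{22}\cong S\oplus S/xS$. Hence
$\C\cong A\oplus A/xA$ as right $A$-modules, with generators $e_{11}\ot1$ and
$e_{22}\ot1$. The summand $e_{11}A/xA$ is not projective, so $\C$ is not flat.

Define $k$-linear maps $\lambda,\mu:A\to S$ by
$$\lambda(x)=\mu(x)=x,\qquad\lambda(e_{22})=\mu(e_{11})=1,\qquad
\lambda(e_{11})=\mu(e_{22})=0 .$$
Then $\lambda$ is left $S$-linear, $\mu$ is right $S$-linear, and
$$\beta(a\ot b,a'\ot b')=a\lambda(b)\mu(a')b'$$
is a balanced form. Put $u_i=\beta(e_{ii}\ot1,-)\in J$. We have $u_2x=0$,
because $xA=kx$ and $e_{22}x=0$. So $h(e_{ii}\ot1)=u_i$ defines an $A$-linear
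map $h:\C\to JA$. Now
$$\alpha(h)(e_{ii}\ot1)=u_i(1\ot1)=e_{ii}=\eps(e_{ii}\ot1).$$
Thus $\alpha(h)=\eps$, and $J$ generates $\C^*$ as a contramodule.

A cointegral $\delta$ would give an $S$-bilinear map
$T(a)=\delta(1\ot a,1\ot1)$ with $T(1)=1$ and $1\ot T(a)=T(a)\ot1$. Applying
$a\ot b\mapsto\mu(a)b$ shows that $T(a)\in S$. But $xT(e_{11})=T(0)=0$ and
$T(e_{11})x=T(x)=x$, which is impossible in the commutative ring $S$.
\end{proof}

\section{Non-abelian equivalences}

All the equivalences obtained above, including those for coseparable corings,
are between abelian categories. We show that this is a real restriction.

\begin{thm}\label{nonab}{\bf A quotient of the matrix coalgebra.}
Let $R$ be a commutative ring and $t\in R$ a non-zero nilpotent element. Let
$\C$ be the $R$-coalgebra with generators $e_{ij}$, $1\le i,j\le2$, the single
relation $te_{21}=0$, and
$$\Delta(e_{ij})=e_{i1}\ot e_{1j}+e_{i2}\ot e_{2j},\qquad
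\eps(e_{ij})=\delta_{ij}.$$
Then $\Hom^\C(\C,-):\M^\C\to\M_\kC$ is an equivalence. These categories are not
abelian, and both {\rm(A)} and {\rm(B)} fail.
\end{thm}

\begin{proof}
The coproduct is well defined, since $t\Delta(e_{21})=0$. For an $R$-module $Y$,
write $Y[t]=\{y\in Y\mid ty=0\}$.

\emph{Comodules.} A linear map $\varrho:X\to X\ot_R\C$ has the form
$\varrho(x)=\sum\varrho_{ij}(x)\ot e_{ij}$, where $\varrho_{21}$ maps $X$ to
$X/tX$ and the other $\varrho_{ij}$ are endomorphisms of $X$. The comodule
axioms are
$$\varrho_{11}+\varrho_{22}={\rm id},\qquad
\varrho_{kl}\circ\varrho_{ij}=\delta_{li}\,\varrho_{kj},$$
where an equation involving $\varrho_{21}$ is read on $X/tX$. They say that
$X=X_1\oplus X_2$ with $X_i=\varrho_{ii}(X)$, and that $\varrho_{12}$ is a map
$X_2\to X_1$ which is bijective modulo $t$, with inverse $\varrho_{21}$. As $t$
is nilpotent, a map $X_2\to X_1$ is bijective modulo $t$ if and only if it is
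surjective with kernel contained in $tX_2$. Put $Y=X_2$ and let $K$ be this
kernel. Then $\M^\C$ is equivalent to the category of pairs
$$(Y,K),\qquad K\subseteq tY,$$
whose morphisms are the linear maps preserving the given submodules.

\emph{Contramodules.} A linear map $\alpha:[\C,P]\to P$ has the form
$\alpha(h)=\sum\alpha_{ij}(h(e_{ij}))$, where $\alpha_{21}$ is an endomorphism
of $P[t]$ and the other $\alpha_{ij}$ are endomorphisms of $P$. The
contramodule axioms are
$$\alpha_{11}+\alpha_{22}={\rm id},\qquad
\alpha_{kl}\circ\alpha_{ij}=\delta_{li}\,\alpha_{kj},$$
where an equation involving $\alpha_{21}$ is read on $P[t]$. They say that
$P=P_1\oplus P_2$, and that $\alpha_{12}:P_2\to P_1$ restricts to a bijection
$P_2[t]\to P_1[t]$ with inverse $\alpha_{21}$. As $t$ is nilpotent, this holds
if and only if $\alpha_{12}$ is injective and its image $W$ contains $P_1[t]$.
Put $Y=P_1$. Then $\M_\kC$ is equivalent to the category of pairs
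$$(Y,W),\qquad Y[t]\subseteq W\subseteq Y.$$

\emph{The functor.} As a right comodule, $\C=\C_1\oplus\C_2$ with
$\C_i=Re_{i1}+Re_{i2}$. These summands correspond to the pairs $(R,0)$ and
$(R,tR)$. The comodule map $\pi:\C_1\to\C_2$, $e_{1j}\mapsto e_{2j}$,
corresponds to the identity map of $R$. On $P=\Hom^\C(\C,X)$ we have
$\alpha_{kl}(g)(e_{ij})=\delta_{ik}\,g(e_{lj})$. So $P_i=\Hom^\C(\C_i,X)$, and
$\alpha_{12}$ is composition with $\pi$. Hence, in terms of pairs,
$$\Psi(Y,K)=(Y,t^{-1}K),\qquad t^{-1}K=\{y\in Y\mid ty\in K\},$$
and $\Psi$ leaves the underlying linear maps unchanged. The functor
$(Y,W)\mapsto(Y,tW)$ is inverse to this. So $\Psi$ is an equivalence.

The functor $(Y,K)\mapsto Y$ is faithful, so $\pi$ is both a monomorphism and an
epimorphism. It is not an isomorphism, since $tR\ne0$. Hence $\M^\C$ is not
abelian. The kernel $K=tRe_{11}$ of $\pi$ in $\M_R$ is a non-zero weak
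subcomodule of $\C$, and $(K:\C)=0$ because $\pi$ is a monomorphism. So (B)
fails. The image $W$ of $\Psi(\pi)$ is a proper subcontramodule of
$\Psi\C_2\subseteq\C^*$ with $W\C=\C_2$. So (A) fails.
\end{proof}

Over a von Neumann regular ring every coring is flat, and the word `abelian' can
be omitted from \ref{one}. Combined with \ref{nonab}, this shows that, for a
commutative Artinian ring $R$, it can be omitted for all $R$-coalgebras if and
only if $R$ is a product of fields.

\end{document}
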